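\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[Elementary equivalence of $\mathrm{II}_1$ factors as $C^*$-algebras]
{Elementary equivalence of $\mathrm{II}_1$ factors\\ as $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Ultraproduct, finite factor, elementary equivalence, continuous logic, property~$(T)$}

\subjclass[2020]{Primary 46L10; Secondary 03C66, 46L05, 46M07}

\begin{abstract}
We construct a sentence in the language of $C^*$-algebras that holds in every type $\mathrm{II}_1$ factor with separable predual and fails in every type $\mathrm{II}_1$ factor that is a tracial ultraproduct.
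Hence no type $\mathrm{II}_1$ factor $\mathcal M$ with separable predual is elementarily equivalent to $\mathcal M^\omega$ as a $C^*$-algebra.
It follows that every type $\mathrm{II}_1$ factor shares its tracial theory with a factor that has a different $C^*$-theory, which answers a question from Kunnawalkam Elayavalli's list of problems on ultraproducts.
\end{abstract}

\maketitle

\section{Introduction}

A type $\mathrm{II}_1$ factor carries two natural metrics, and each of them gives it a first-order theory.
The theory attached to the trace norm was developed by Farah, Hart, and Sherman \cite{FHS-II,FHS-III}.
Boutonnet, Chifan, and Ioana \cite{BCI-17} proved that there are continuum many such theories, and Peterson \cite{Peterson-26} showed that $\mathcal L(\mathrm{SL}_3(\mathbb Z))$ and $\mathcal L(\mathbb F_2)$ have different ones.
Recently, Alekseev and Thom \cite{AT-26} and Ando and Goldbring \cite{AG-26} found continuum many theories among matrix ultraproducts.
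The tracial theory says nothing about the size of a factor: every type $\mathrm{II}_1$ factor has the same tracial theory as its ultrapower and as one of its subfactors with separable predual.

How much more does the operator norm see?
Dixmier averaging recovers the trace from the norm (see \cite[Section~3.5]{FHL-21}), so the theory of a type $\mathrm{II}_1$ factor as a $C^*$-algebra determines its tracial theory.
Approximation in the two norms can behave quite differently.
For instance, Eckhardt \cite{Eckhardt-26} gave examples of groups that are not MF, and Ozawa \cite{Ozawa-26} proved that the hyperfinite type $\mathrm{II}_1$ factor is not quasidiagonal.
Kunnawalkam Elayavalli \cite[Problem~46]{KE-26} asked whether there are type $\mathrm{II}_1$ factors that are elementarily equivalent in the tracial sense but not as $C^*$-algebras.
We show that such pairs occur in every tracial elementary equivalence class.

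We recall the terminology.
A \emph{$C^*$-formula} is built from the expressions $\|P(x_1,\ldots,x_k)\|$, where $P$ is a $*$-polynomial that may have a constant term, by applying continuous real functions and by taking suprema and infima over the closed unit ball.
A \emph{tracial formula} is built in the same way from the expressions $\operatorname{Re}\tau(P(x_1,\ldots,x_k))$.
A formula $\sigma$ without free variables is a \emph{sentence}, and $\sigma^{\mathcal M}$ denotes its value in $\mathcal M$.
Two type $\mathrm{II}_1$ factors are \emph{$C^*$-equivalent} if all $C^*$-sentences take the same values in them.
An inclusion is \emph{$C^*$-elementary} if it preserves the values of all $C^*$-formulas.
\emph{Tracially equivalent} factors and \emph{tracially elementary} inclusions are defined likewise.
By the Keisler--Shelah theorem, two factors are $C^*$-equivalent exactly when they have isomorphic operator norm ultrapowers.

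Throughout, $\omega$ is a free ultrafilter on $\mathbb N$, and $\prod_\omega\mathcal M_n$ and $\mathcal M^\omega$ denote tracial ultraproducts and ultrapowers of finite factors.
Our main theorem says that one $C^*$-sentence separates all of these, when they are infinite-dimensional, from all factors with separable predual.

\begin{theorem}\label{thm sentence}
There is a $C^*$-sentence $\sigma$ with the following properties.
\begin{enumerate}
\item[$(1)$] If $\mathcal M$ is a type $\mathrm{II}_1$ factor with separable predual, then $\sigma^{\mathcal M}=0$.
\item[$(2)$] If $\mathcal P$ is a type $\mathrm{II}_1$ factor that contains an infinite-dimensional ultraproduct $\prod_\omega\mathcal M_n$ of finite factors as a subfactor, then $\sigma^{\mathcal P}=1$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor pairs}
Every type $\mathrm{II}_1$ factor is tracially equivalent to a type $\mathrm{II}_1$ factor to which it is not $C^*$-equivalent.
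If $\mathcal M$ is a type $\mathrm{II}_1$ factor with separable predual, then
\begin{enumerate}
\item[$(1)$] $\mathcal M$ is not $C^*$-equivalent to $\mathcal M^\omega$;
\item[$(2)$] $\mathcal M$ has a tracially elementary extension of density character $\aleph_1$ in the $2$-norm that is not $C^*$-equivalent to $\mathcal M$;
\item[$(3)$] $\mathcal M$ has a tracially elementary extension with separable predual that is not a $C^*$-elementary extension.
\end{enumerate}
\end{corollary}

In particular, the downward L\"owenheim--Skolem theorem fails for type $\mathrm{II}_1$ factors in the language of $C^*$-algebras.
For example, no type $\mathrm{II}_1$ factor with separable predual is $C^*$-equivalent to $\prod_\omega M_n(\mathbb C)$.

Informally, $\sigma$ says that there is one tuple that approximately intertwines with every tuple having copies in arbitrarily small corners.
When the predual is separable, we obtain such a tuple by placing copies of a dense sequence in orthogonal corners.
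An ultraproduct contains continuum many tuples with small copies, of which a single tuple can account for only countably many.
This is the content of Proposition~\ref{prop countable} and Corollary~\ref{cor saturated}.
The combination of property~$(T)$ and separability used there goes back to Connes \cite{Connes-80}.
It was applied to embedding problems by Ozawa \cite{Ozawa-04}, to families of scalar $2$-cocycles by Nicoara, Popa, and Sasyk \cite{NPS-07}, and to the free Wasserstein distance by Gangbo, Jekel, Nam, and Shlyakhtenko \cite{GJNS-22}.
The step that turns this argument into a sentence is Lemma~\ref{lem intertwiner}, which expresses the existence of approximate intertwiners in $L^2(\mathcal M)$ by $C^*$-formulas.

We know of no earlier published example of tracially equivalent type $\mathrm{II}_1$ factors that are not $C^*$-equivalent.
In each pair distinguished by $\sigma$, one factor has nonseparable predual.
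We do not decide whether every tracial theory has two models with separable predual that are not $C^*$-equivalent.

\section{Proof of the main theorem}

In this section, $(\mathcal M,\tau)$ denotes a type $\mathrm{II}_1$ factor, $(\mathcal M)_1$ its closed unit ball, and $\|x\|_2=\tau(x^*x)^{1/2}$.
We consider functions that are defined simultaneously on all type $\mathrm{II}_1$ factors and whose variables range over contractions, unitaries, or nonzero projections.
A real function of this kind is \emph{definable} if it is a limit of $C^*$-formulas, uniformly in the variables and in the factor.
A complex function is definable if its real and imaginary parts are.

Definability is preserved by uniform limits, by composition with continuous functions, by substitution of $*$-polynomials taking values in the appropriate range, and by suprema and infima over contractions.
It is also preserved by suprema and infima over nonzero projections.
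Indeed, put
\begin{equation*}
	\delta(x)=\|x-x^*\|+\|x-x^2\|+1-\|x\|\qquad(x\in(\mathcal M)_1).
\end{equation*}
By functional calculus, the distance from $x$ to the set of nonzero projections tends to $0$ with $\delta(x)$, uniformly in $\mathcal M$.
A formula $\varphi$ is bounded and uniformly continuous, again uniformly in $\mathcal M$.
Hence $\inf_{x\in(\mathcal M)_1}(\varphi(x,\cdot)+k\delta(x))$ converges uniformly, as $k\to\infty$, to the infimum of $\varphi(p,\cdot)$ over nonzero projections $p$.
The same argument with $\delta(x)=\|1-x^*x\|+\|1-xx^*\|$ applies to unitaries.

For a nonzero projection $p\in\mathcal M$, we write
\begin{equation*}
	\tau_p(x)=\frac{\tau(pxp)}{\tau(p)}.
\end{equation*}
The first lemma is Dixmier averaging, carried out uniformly in all corners.

\begin{lemma}\label{lem trace}
The function $(p,x)\mapsto\tau_p(x)$, where $p$ is a nonzero projection and $x$ is a contraction, is definable.
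\end{lemma}

\begin{proof}
For a contraction $b$ and an integer $n\geqslant1$, consider the definable function
\begin{equation*}
	\varphi_n(p,b)=\inf_{u_1,\ldots,u_n}
	\left(\Big\|\frac1n\sum_{j=1}^nu_jpbpu_j^*\Big\|+4\max_{1\leqslant j\leqslant n}\|[u_j,p]\|\right),
\end{equation*}
where the $u_j$ range over the unitaries of $\mathcal M$.
We claim that
\begin{equation}\label{eq Dixmier}
	\tau_p(b)\leqslant\varphi_n(p,b)\leqslant\tau_p(b)+\frac1n
	\qquad(0\leqslant b\leqslant1).
\end{equation}
The lemma follows on substituting $b=(1+\operatorname{Re}x)/2$ and $b=(1+\operatorname{Im}x)/2$.

Let $u$ be a unitary and let $t=\|[u,p]\|$.
There is a unitary $w$ commuting with $p$ such that $\|u-w\|\leqslant2t$.
If $t\geqslant1$, take $w=1$.
If $t<1$, then $d=pup+(1-p)u(1-p)$ satisfies $\|u-d\|=t$, so $d$ is invertible and its polar part $w$ satisfies $\|d-w\|\leqslant t$.
Replacing each $u_j$ by such a unitary changes the average in the definition of $\varphi_n$ by at most $4\max_j\|[u_j,p]\|$.
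The new average lies in $p\mathcal Mp$ and has normalized trace $\tau_p(b)$, so its norm is at least $\tau_p(b)$.
This gives the first inequality in \eqref{eq Dixmier}.

A maximal abelian subalgebra of $p\mathcal Mp$ containing $pbp$ is diffuse.
It therefore contains projections $p_1,\ldots,p_n$ of equal trace and with sum $p$ such that
\begin{equation*}
	\sum_{j=1}^nt_{j-1}p_j\leqslant pbp\leqslant\sum_{j=1}^nt_jp_j
\end{equation*}
for some $0=t_0\leqslant t_1\leqslant\cdots\leqslant t_n=1$.
Choose a unitary $u\in\mathcal M$ that permutes $p_1,\ldots,p_n$ cyclically.
Then $u$ commutes with $p$, and
\begin{equation*}
	\Big\|\frac1n\sum_{j=1}^nu^jpbpu^{-j}\Big\|
	\leqslant\frac1n\sum_{j=1}^nt_j
	=\frac1n\sum_{j=1}^nt_{j-1}+\frac1n
	\leqslant\tau_p(b)+\frac1n.
\end{equation*}
This gives the second inequality.
\end{proof}

Fix an integer $m\geqslant1$, whose value will be specified before Proposition~\ref{prop countable}.
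For $x,y\in(\mathcal M)_1^m$ and $\xi\in\mathcal M$, let
\begin{equation*}
	q(x,\xi,y)=\frac1m\sum_{j=1}^m\operatorname{Re}\tau(\xi^*x_j^*\xi y_j),
	\qquad
	\lambda(x,y)=\sup_{\xi\in\mathcal M,\ \|\xi\|_2\leqslant1}q(x,\xi,y).
\end{equation*}
Then $0\leqslant\lambda\leqslant1$.
For tuples of unitaries, $\lambda(x,y)$ is close to $1$ precisely when some $\xi$ with $\|\xi\|_2=1$ makes all the numbers $\|x_j\xi-\xi y_j\|_2$ small.
There is no bound on $\|\xi\|$, so the supremum defining $\lambda$ is not a quantifier of our language.
We remove this difficulty by cutting $\xi$ into spectral pieces, in the spirit of Connes' slicing argument \cite[Section~I]{Connes-76}.

\begin{lemma}\label{lem intertwiner}
The function $\lambda$ is definable.
\end{lemma}

\begin{proof}
For $L>0$, let
\begin{equation*}
	\lambda_L(x,y)=\sup_{p}\ \sup_{v\in(\mathcal M)_1}
	\frac{\frac1m\sum_{j=1}^m\operatorname{Re}\tau_p(v^*x_j^*vpy_j)}
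	{\max\{\tau_p(v^*v),e^{-2L}\}},
\end{equation*}
where $p$ ranges over the nonzero projections.
This function is nonnegative, and it is definable by Lemma~\ref{lem trace}.
The numerator equals $q(x,vp,y)/\tau(p)$, and the denominator is at least $\|vp\|_2^2/\tau(p)$.
Since $\lambda\geqslant0$, we obtain $\lambda_L\leqslant\lambda$.
It remains to show that $\lambda\leqslant\lambda_L+1/L$.

By homogeneity and density, it is enough to estimate $q(x,\xi,y)$ for
\begin{equation*}
	\xi=u\sum_{k=1}^nt_ke_k,\qquad\|\xi\|_2=1,
\end{equation*}
where $u$ is a unitary, $e_1,\ldots,e_n$ are projections with sum $1$, and all $t_k$ are positive.
For $r\in\mathbb R$, let $p_r$ be the sum of those $e_k$ for which $r\leqslant\log t_k<r+L$, and let $\xi_r=\xi p_r$.
If $p_r\ne0$, then $v=e^{-r-L}\xi_r$ is a contraction with $v=vp_r$ and $v^*v\geqslant e^{-2L}p_r$.
Consequently,
\begin{equation}\label{eq slices}
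	q(x,\xi_r,y)\leqslant\lambda_L(x,y)\|\xi_r\|_2^2\quad(r\in\mathbb R),
	\qquad
	\frac1L\int_{\mathbb R}\|\xi_r\|_2^2\,dr=1.
\end{equation}

Fix $j$ and put $c_{kl}=\tau(e_ku^*x_j^*ue_ly_j)$, so that $\tau(\xi^*x_j^*\xi y_j)=\sum_{k,l}t_kt_lc_{kl}$.
We have $|c_{kl}|\leqslant\|e_ku^*x_j^*ue_l\|_2\|e_ly_je_k\|_2$.
The Cauchy--Schwarz inequality then yields
\begin{equation*}
	\sum_{l}|c_{kl}|\leqslant\tau(e_k),\qquad
	\sum_{k}|c_{kl}|\leqslant\tau(e_l).
\end{equation*}
The set of $r$ for which both $\log t_k$ and $\log t_l$ lie in $[r,r+L)$ has length $\max\{L-|\log(t_k/t_l)|,0\}$.
Since $st\,|\log(s/t)|\leqslant(s^2+t^2)/2$ for $s,t>0$, we get
\begin{align*}
	\left|\tau(\xi^*x_j^*\xi y_j)-\frac1L\int_{\mathbb R}\tau(\xi_r^*x_j^*\xi_ry_j)\,dr\right|
	&\leqslant\frac1L\sum_{k,l}t_kt_l\,|\log(t_k/t_l)|\,|c_{kl}|\\
	&\leqslant\frac1{2L}\sum_{k,l}(t_k^2+t_l^2)|c_{kl}|
	\leqslant\frac1L.
\end{align*}
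Averaging over $j$ and using \eqref{eq slices}, we conclude that $q(x,\xi,y)\leqslant\lambda_L(x,y)+1/L$.
\end{proof}

For $m$-tuples, we write $\|x-x'\|_2=\bigl(\frac1m\sum_j\|x_j-x_j'\|_2^2\bigr)^{1/2}$ and $pyp=(py_jp)_{j=1}^m$.
Define
\begin{align*}
	\rho(x)&=\inf_{p}\ \sup_{y}\ \inf_{x'}\ \bigl(\lambda(x',pyp)+\|x-x'\|_2\bigr),\\
	\beta(a)&=\sup_{x}\ \bigl(\rho(x)-\lambda(x,a)\bigr),\\
	s(\mathcal M)&=\inf_{a}\ \beta(a),
\end{align*}
where $p$ ranges over the nonzero projections of $\mathcal M$, and $a,x,x',y$ range over $(\mathcal M)_1^m$.
By Lemmas~\ref{lem trace} and~\ref{lem intertwiner}, the functions $\rho$, $\beta$, and $s$ are definable.
It is clear from the definition that
\begin{equation}\label{eq Lipschitz}
	|\rho(x)-\rho(\tilde x)|\leqslant\|x-\tilde x\|_2.
\end{equation}
We call a subset of $\mathcal M$ \emph{divisible} if, for every $k\geqslant1$, it commutes with some unital copy of $M_k(\mathbb C)$ in $\mathcal M$.

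\begin{lemma}\label{lem corners}
Let $\mathcal M$ be a type $\mathrm{II}_1$ factor.
\begin{enumerate}
\item[$(1)$] If $x$ is a divisible $m$-tuple of unitaries in $\mathcal M$, then $\rho(x)\geqslant1$.
\item[$(2)$] If $\mathcal M$ has separable predual, then there is $a\in(\mathcal M)_1^m$ with $\beta(a)\leqslant0$. In particular, $s(\mathcal M)\leqslant0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ be as in $(1)$ and let $p$ be a nonzero projection.
Choose $k$ with $1/k\leqslant\tau(p)$ and matrix units $\{e_{il}\}_{i,l=1}^k$ that commute with $x$ and satisfy $\sum_ie_{ii}=1$.
There is a partial isometry $w$ with $ww^*=e_{11}$ and $w^*w\leqslant p$.
Put $y_j=w^*x_jw$ and $v_i=e_{i1}w$.
Then
\begin{equation*}
	y=pyp,\qquad v_iy_j=x_jv_i,\qquad v_iv_i^*=e_{ii},\qquad\|v_i\|_2^2=\frac1k.
\end{equation*}
For every $x'\in(\mathcal M)_1^m$, it follows that
\begin{equation*}
	\lambda(x',y)\geqslant\frac1k\sum_{i=1}^kq(x',\sqrt k\,v_i,y)
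	=\frac1m\sum_{j=1}^m\operatorname{Re}\tau\bigl((x_j')^*x_j\bigr)
	\geqslant1-\|x-x'\|_2.
\end{equation*}
Since $p$ was arbitrary, $(1)$ follows.

For $(2)$, choose a sequence $\{x^{(n)}\}_{n=1}^\infty$ in $(\mathcal M)_1^m$ each of whose tails is dense in the $2$-norm, and choose mutually orthogonal nonzero projections $\{p_n\}_{n=1}^\infty$.
By the definition of $\rho(x^{(n)})$, there is $y^{(n)}\in(p_n\mathcal Mp_n)_1^m$ such that
\begin{equation}\label{eq choice}
	\lambda(x,y^{(n)})+\|x^{(n)}-x\|_2\geqslant\rho(x^{(n)})-\frac1n
	\qquad\bigl(x\in(\mathcal M)_1^m\bigr).
\end{equation}
The sums $a_j=\sum_ny_j^{(n)}$ converge strongly and define a tuple $a\in(\mathcal M)_1^m$ with $p_nap_n=y^{(n)}$.
Since $q(x,\xi,y^{(n)})=q(x,\xi p_n,a)$ for all $\xi$, we have $\lambda(x,y^{(n)})\leqslant\lambda(x,a)$.
Together with \eqref{eq Lipschitz} and \eqref{eq choice}, this gives
\begin{equation*}
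	\lambda(x,a)\geqslant\rho(x)-2\|x^{(n)}-x\|_2-\frac1n
\end{equation*}
for all $x$ and $n$.
Passing to a subsequence of $\{x^{(n)}\}$ that converges to $x$, we obtain $\lambda(x,a)\geqslant\rho(x)$.
Thus $\beta(a)\leqslant0$.
\end{proof}

To bound $s$ from below, we use the group
\begin{equation*}
	\Gamma=\left\{\begin{pmatrix}1&b^{\mathsf T}&t\\0&A&d\\0&0&1\end{pmatrix}\colon
	A\in\mathrm{SL}_3(\mathbb Z),\ b,d\in\mathbb Z^3,\ t\in\mathbb Z\right\}
	\subseteq\mathrm{SL}_5(\mathbb Z).
\end{equation*}
Write $E_{il}(t)$ for the elementary matrices.
The element $z=E_{15}(1)$ is central in $\Gamma$.

The group $\Gamma$ is well known to have property~$(T)$, and we recall the reason.
The subgroups $\Gamma_1=\{d=0,\ t=0\}$ and $\Gamma_2=\{b=0,\ t=0\}$ are isomorphic to $\mathbb Z^3\rtimes\mathrm{SL}_3(\mathbb Z)$, which has property~$(T)$ \cite[Section~1.7]{BHV-08}.
We have $\Gamma=\Gamma_1\Gamma_2\langle z\rangle$ and $z^t=[E_{12}(t),E_{25}(1)]$, so every element of $\Gamma$ is a product of six elements of $\Gamma_1\cup\Gamma_2$.
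Hence every affine isometric action of $\Gamma$ on a Hilbert space has bounded orbits, and the Delorme--Guichardet theorem \cite[Theorem~2.12.4]{BHV-08} applies.

Fix $g_1,\ldots,g_m\in\Gamma$ and $\kappa>0$ such that
\begin{equation}\label{eq Kazhdan}
	\max_{1\leqslant j\leqslant m}\|\pi(g_j)\zeta-\zeta\|\geqslant\kappa\|\zeta\|
\end{equation}
for every unitary representation $\pi$ of $\Gamma$ without nonzero invariant vectors and every vector $\zeta$.
This specifies $m$.
We also fix $\eta\in(0,1)$ and $c>0$ with
\begin{equation}\label{eq constants}
	4\eta+\sqrt{2\eta}<\kappa(1-\eta),\qquad c=\frac{\eta^2}{4m}.
\end{equation}

\begin{proposition}\label{prop countable}
Let $\mathcal P$ be a type $\mathrm{II}_1$ factor and let $\Theta\subseteq\mathbb T$.
Suppose that for every $\theta\in\Theta$ we are given a homomorphism $\pi_\theta\colon\Gamma\to\mathcal U(\mathcal P)$ with $\pi_\theta(z)=\theta1$, and put $x^\theta=(\pi_\theta(g_j))_{j=1}^m$.
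Then, for every $a\in(\mathcal P)_1^m$, the set
\begin{equation*}
	\Theta_a=\{\theta\in\Theta\colon\lambda(x^\theta,a)>1-c\}
\end{equation*}
is countable.
In particular, if $\Theta$ is uncountable and every $\pi_\theta(\Gamma)$ is divisible, then $s(\mathcal P)\geqslant c$.
\end{proposition}

\begin{proof}
Let $\mathcal A=W^*(1,a_1,\ldots,a_m)$, and note that $L^2(\mathcal A)$ is separable.
Since $\mathcal A$ is finite, we can write $a_j=u_j|a_j|$ with a unitary $u_j\in\mathcal A$.
Then $a_j$ is the mean of the two unitaries $u_j\bigl(|a_j|\pm i(1-|a_j|^2)^{1/2}\bigr)$.
Let $w_j\in\mathcal A$ be the first of them.

For $\theta\in\Theta_a$, choose $\xi_\theta\in\mathcal P$ with $\|\xi_\theta\|_2=1$ and $q(x^\theta,\xi_\theta,a)>1-c$.
The left side of this inequality is the mean of $2m$ numbers, each at most $1$, so each of them exceeds $1-2mc$.
Therefore
\begin{equation}\label{eq almost}
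	\|x_j^\theta\xi_\theta-\xi_\theta w_j\|_2<\sqrt{4mc}=\eta
	\qquad(1\leqslant j\leqslant m).
\end{equation}
Let $h_\theta=E_{\mathcal A}(\xi_\theta^*\xi_\theta)^{1/2}$, where $E_{\mathcal A}$ is the trace-preserving conditional expectation onto $\mathcal A$.
Then $\|h_\theta\|_2=1$, and \eqref{eq almost} gives
\begin{equation*}
	\|w_j^*h_\theta^2w_j-h_\theta^2\|_1
	\leqslant\|w_j^*\xi_\theta^*\xi_\theta w_j-\xi_\theta^*\xi_\theta\|_1\leqslant2\eta.
\end{equation*}
By the Powers--St\o rmer inequality,
\begin{equation}\label{eq commute}
	\|h_\theta w_j-w_jh_\theta\|_2\leqslant\sqrt{2\eta}.
\end{equation}

Assume that $\Theta_a$ is uncountable.
Then there are distinct $\theta,\theta'\in\Theta_a$ with $\|h_\theta-h_{\theta'}\|_2<\eta$.
We write $x,\xi,h$ for the objects attached to $\theta$, and $x',\xi',h'$ for those attached to $\theta'$.

Let $\langle\mathcal P,e\rangle$ be the basic construction for $\mathcal A\subseteq\mathcal P$.
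Recall that $e$ commutes with $\mathcal A$, that $ebe=E_{\mathcal A}(b)e$, and that the canonical semifinite trace $\operatorname{Tr}$ satisfies $\|be\|_{2,\operatorname{Tr}}=\|eb\|_{2,\operatorname{Tr}}=\|b\|_2$ for $b\in\mathcal P$.
Since $|\xi e|=he$ and $|\xi'e|=h'e$, the polar decompositions take the form
\begin{equation*}
	\xi e=Vh,\qquad \xi'e=Wh',\qquad V^*V=fe,\qquad W^*W=f'e,
\end{equation*}
where $f$ and $f'$ are the support projections of $h$ and $h'$.
Put $\zeta=VhW^*$.
Then
\begin{equation}\label{eq norm}
	\|\zeta\|_{2,\operatorname{Tr}}=\|hf'\|_2\geqslant\|h'\|_2-\|h-h'\|_2>1-\eta.
\end{equation}
Write $S\approx_\varepsilon T$ if $\|S-T\|_{2,\operatorname{Tr}}\leqslant\varepsilon$.
By \eqref{eq almost}, we also have $\|w_j(\xi')^*-(\xi')^*x_j'\|_2<\eta$.
Using this together with \eqref{eq almost} and \eqref{eq commute}, we obtain
\begin{align*}
	x_j\zeta=x_j\xi eW^*
	&\approx_\eta\xi w_jeW^*=Vhw_jW^*\\
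	&\approx_{\sqrt{2\eta}}Vw_jhW^*\\
	&\approx_\eta Vw_jh'W^*=Vew_j(\xi')^*\\
	&\approx_\eta Ve(\xi')^*x_j'=Vh'W^*x_j'\\
	&\approx_\eta\zeta x_j'.
\end{align*}
Consider the unitary representation $\pi(g)T=\pi_\theta(g)T\pi_{\theta'}(g)^*$ of $\Gamma$ on $L^2(\langle\mathcal P,e\rangle,\operatorname{Tr})$.
The last estimate, \eqref{eq constants}, and \eqref{eq norm} show that
\begin{equation*}
	\max_{1\leqslant j\leqslant m}\|\pi(g_j)\zeta-\zeta\|_{2,\operatorname{Tr}}
	\leqslant4\eta+\sqrt{2\eta}<\kappa\|\zeta\|_{2,\operatorname{Tr}}.
\end{equation*}
However, $\pi(z)$ is multiplication by $\theta\overline{\theta'}\ne1$, so $\pi$ has no nonzero invariant vector.
This contradicts \eqref{eq Kazhdan}, and $\Theta_a$ is countable.

For the last assertion, let $a\in(\mathcal P)_1^m$ and pick $\theta\in\Theta\setminus\Theta_a$.
By Lemma~\ref{lem corners}(1), we have $\beta(a)\geqslant\rho(x^\theta)-\lambda(x^\theta,a)\geqslant c$.
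\end{proof}

The representations $\pi_\theta$ are supplied by saturation.
Tracial ultraproducts along $\omega$ are countably saturated \cite[Proposition~4.11]{FHS-II}.
We need only the following consequence.
Consider countably many $*$-polynomial equations in countably many variables from the unit ball.
If every finite subsystem has approximate solutions with arbitrarily small error in the $2$-norm, then the whole system has an exact solution.

\begin{corollary}\label{cor saturated}
Let $\mathcal Q$ be a type $\mathrm{II}_1$ factor that is countably saturated in the tracial language.
For every $\theta\in\mathbb T$, there is a homomorphism $\pi_\theta\colon\Gamma\to\mathcal U(\mathcal Q)$ with divisible image such that $\pi_\theta(z)=\theta1$.
Consequently, $s(\mathcal P)\geqslant c$ for every type $\mathrm{II}_1$ factor $\mathcal P$ containing $\mathcal Q$ as a subfactor.
\end{corollary}

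\begin{proof}
Take variables $u_g$ for $g\in\Gamma$ and $e_{il}^{(k)}$ for $k\geqslant1$ and $1\leqslant i,l\leqslant k$.
Impose the equations saying that $\{e_{il}^{(k)}\}_{i,l=1}^k$ is a unital system of matrix units for each $k$, together with
\begin{equation*}
	u_g^*u_g=1,\qquad u_gu_{g'}=u_{gg'},\qquad
	u_ge_{il}^{(k)}=e_{il}^{(k)}u_g,\qquad u_z=\theta1.
\end{equation*}
A finite subsystem involves only matrix units with $k\leqslant K$ for some $K$.

Given $\varepsilon>0$, choose $N\geqslant2$ and an $N$th root of unity $\theta_0$ with $|\theta-\theta_0|<\varepsilon$.
The image of $\Gamma$ in $\mathrm{SL}_5(\mathbb Z/N\mathbb Z)$ is a finite group, in which $z$ becomes a central element of order $N$.
The $\theta_0$-eigenspace of this element in the regular representation is nonzero and invariant.
It gives a unitary representation of $\Gamma$, of some finite dimension $n$, in which $z$ acts as $\theta_0$.
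The factor $\mathcal Q$ contains a unital copy of $M_n(\mathbb C)\otimes M_{K!}(\mathbb C)$.
Place this representation in the first tensor factor and the matrix units in the second.
Then the equation $u_z=\theta1$ holds within $\varepsilon$, and all other equations of the subsystem hold exactly.

By saturation, the whole system has a solution in $\mathcal Q$, and we put $\pi_\theta(g)=u_g$.
The image of $\pi_\theta$ remains divisible in $\mathcal P$, so Proposition~\ref{prop countable} with $\Theta=\mathbb T$ gives $s(\mathcal P)\geqslant c$.
\end{proof}

It remains to assemble these facts.

\begin{proof}[Proof of Theorem~\ref{thm sentence}]
Since $s$ is definable, there is a $C^*$-sentence $\sigma_0$ such that $|\sigma_0^{\mathcal M}-s(\mathcal M)|\leqslant c/3$ for every type $\mathrm{II}_1$ factor $\mathcal M$.
Let $F\colon\mathbb R\to[0,1]$ be a continuous function that equals $0$ on $(-\infty,c/3]$ and $1$ on $[2c/3,\infty)$, and let $\sigma=F(\sigma_0)$.
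Then $(1)$ follows from Lemma~\ref{lem corners}(2).
An infinite-dimensional ultraproduct of finite factors is a countably saturated type $\mathrm{II}_1$ factor, so $(2)$ follows from Corollary~\ref{cor saturated}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor pairs}]
We use \L o\'s's theorem and the downward L\"owenheim--Skolem theorem for the tracial language \cite{FHS-II}.
Any type $\mathrm{II}_1$ factor is tracially equivalent both to its ultrapower and to a factor with separable predual.
The sentence $\sigma$ takes different values in these two, so at least one of them is not $C^*$-equivalent to the given factor.

Now let $\mathcal M$ have separable predual.
Assertion $(1)$ is immediate from Theorem~\ref{thm sentence}.
For each $\theta\in\mathbb T$, take $\pi_\theta\colon\Gamma\to\mathcal U(\mathcal M^\omega)$ from Corollary~\ref{cor saturated}.
Let $X_\theta$ be the countable set consisting of $\pi_\theta(\Gamma)$ and of matrix units witnessing its divisibility.
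Every tracially elementary subfactor of $\mathcal M^\omega$ containing $\mathcal M$ is a tracially elementary extension of $\mathcal M$.

For $(2)$, choose such a subfactor $\mathcal N$ of density character at most $\aleph_1$ that contains $X_\theta$ for $\aleph_1$ values of $\theta$.
Proposition~\ref{prop countable} gives $s(\mathcal N)\geqslant c$, and hence $\sigma^{\mathcal N}=1$.
Thus $\mathcal N$ is not $C^*$-equivalent to $\mathcal M$, and its density character is exactly $\aleph_1$.

For $(3)$, take $a\in(\mathcal M)_1^m$ with $\beta(a)\leqslant0$ in $\mathcal M$.
By Proposition~\ref{prop countable}, there is $\theta\in\mathbb T$ with $\lambda(x^\theta,a)\leqslant1-c$ in $\mathcal M^\omega$.
Let $\mathcal N$ be a tracially elementary subfactor of $\mathcal M^\omega$ with separable predual that contains $\mathcal M\cup X_\theta$.
Passing to a subfactor does not increase $\lambda$, and $\rho(x^\theta)\geqslant1$ in $\mathcal N$ by Lemma~\ref{lem corners}(1).
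Hence $\beta(a)\geqslant c$ in $\mathcal N$.
Since $\beta$ is definable, the inclusion $\mathcal M\subseteq\mathcal N$ is not $C^*$-elementary.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT-26}
V.~Alekseev, A.~Thom.
\emph{The metric theory of tracial matrix algebras does not converge.}
(2026) arXiv:2611.22822.

\bibitem{AG-26}
H.~Ando, I.~Goldbring.
\emph{Matrix ultraproducts have trivial fundamental group.}
(2026) arXiv:2611.18328.

\bibitem{BHV-08}
B.~Bekka, P.~de la Harpe, A.~Valette.
\emph{Kazhdan's property $(T)$.}
New Math. Monogr., 11.
Cambridge University Press, Cambridge, 2008.

\bibitem{BCI-17}
R.~Boutonnet, I.~Chifan, A.~Ioana.
\emph{$\mathrm{II}_1$ factors with nonisomorphic ultrapowers.}
Duke Math. J. 166 (2017), no.~11, 2023--2051.

\bibitem{Connes-76}
A.~Connes.
\emph{Classification of injective factors. Cases $\mathrm{II}_1$, $\mathrm{II}_\infty$, $\mathrm{III}_\lambda$, $\lambda\neq1$.}
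Ann. of Math. (2) 104 (1976), no.~1, 73--115.

\bibitem{Connes-80}
A.~Connes.
\emph{A factor of type $\mathrm{II}_1$ with countable fundamental group.}
J. Operator Theory 4 (1980), no.~1, 151--153.

\bibitem{Eckhardt-26}
C.~Eckhardt.
\emph{Non-MF groups and non-finite full group $C^*$-algebras.}
(2026) arXiv:2608.28772.

\bibitem{FHL-21}
I.~Farah, B.~Hart, M.~Lupini, L.~Robert, A.~Tikuisis, A.~Vignati, W.~Winter.
\emph{Model theory of $C^*$-algebras.}
Mem. Amer. Math. Soc. 271 (2021), no.~1324.

\bibitem{FHS-II}
I.~Farah, B.~Hart, D.~Sherman.
\emph{Model theory of operator algebras II: model theory.}
Israel J. Math. 201 (2014), no.~1, 477--505.

\bibitem{FHS-III}
I.~Farah, B.~Hart, D.~Sherman.
\emph{Model theory of operator algebras III: elementary equivalence and $\mathrm{II}_1$ factors.}
Bull. Lond. Math. Soc. 46 (2014), no.~3, 609--628.

\bibitem{GJNS-22}
W.~Gangbo, D.~Jekel, K.~Nam, D.~Shlyakhtenko.
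\emph{Duality for optimal couplings in free probability.}
Comm. Math. Phys. 396 (2022), no.~3, 903--981.

\bibitem{KE-26}
S.~Kunnawalkam Elayavalli.
\emph{50 Open Problems: Ultraproduct $\mathrm{II}_1$ factors.}
(2026) arXiv:2511.20377v3.

\bibitem{NPS-07}
R.~Nicoara, S.~Popa, R.~Sasyk.
\emph{On $\mathrm{II}_1$ factors arising from $2$-cocycles of w-rigid groups.}
J. Funct. Anal. 242 (2007), no.~1, 230--246.

\bibitem{Ozawa-04}
N.~Ozawa.
\emph{There is no separable universal $\mathrm{II}_1$-factor.}
Proc. Amer. Math. Soc. 132 (2004), no.~2, 487--490.

\bibitem{Ozawa-26}
N.~Ozawa.
\emph{The hyperfinite $\mathrm{II}_1$ factor is not quasidiagonal.}
(2026) arXiv:2609.08892.

\bibitem{Peterson-26}
J.~Peterson.
\emph{On ultraproduct approximations and property $(T)$ factors.}
(2026) arXiv:2605.16669.

\end{thebibliography}
\end{document}
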